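# A Hough search for gravitational wave pulsars without the thresholding loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new peak selection rule for Hough searches for continuous gravitational waves in short Fourier transforms (SFTs). It allows for non-stationary noise and amplitude modulation, its output is binary, and all peaks have unit weight. Any rule that treats the SFTs separately, including adaptive thresholds and the weighted Hough transform, has at most 0.648 of the efficiency of the optimally weighted power sum. We remove this limit by carrying the rounding error in each frequency bin forward to the next SFT. With $W$ effective SFTs and templates that change bin fewer than $R$ times, the efficiency is at least $1-3.3R/W$. A loss $\varepsilon\ge5.6R/W$ needs only $O(R/\varepsilon)$ peaks per frequency bin, and this order is optimal. For $R\ll W$ the number count is asymptotically Neyman–Pearson optimal, and the weakest detectable strain is 10.3% below that of the weighted Hough transform.

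## 1. Introduction

The Hough search for continuous gravitational waves replaces each SFT by a list of peaks and counts the peaks along the frequency track of each template [1]. It was applied to early LIGO data in [2]. Its frequency-Hough form [3] remains in use in the fourth observing run [4].

The SFTs are not equally informative, because the noise floor and the antenna pattern vary. Palomba, Astone and Frasca [5] therefore gave the peaks real weights. Sintes and Krishnan [6] proposed to keep unit weights and adapt the selection threshold instead. They expected a similar gain, and left open a justification by the Neyman–Pearson criterion. The weighted Hough transform [7, 8] has since become the standard. It still loses the information discarded by thresholding, which weighted power sums such as PowerFlux retain [8, 9].

In this paper we show that this loss is avoidable. As in [6], only the peak selection is changed. The new rule is more sensitive than the weighted Hough transform whenever the templates of a patch stay in one bin for ten or more effective SFTs on average. For longer stays it approaches the best possible test based on the SFT powers.

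Several ingredients are borrowed. Feeding back the rounding error is the principle of sigma-delta modulation [10] and error diffusion [11]. Our first step is a variant of Lindley's recursion [12], with tail bounds of Kingman's type [13]. Our second step is Chromy's sampling procedure [14]. The slow separation of neighbouring tracks is also exploited, for caching, in PowerFlux [15]. To our knowledge the resulting rule and Theorems 1–3 are new.

Section 2 describes the signal and the data. Section 3 recalls the limit on existing Hough searches. Section 4 gives the new rule and its statistical properties.

## 2. The signal in the time-frequency plane

A pulsar with intrinsic frequency $\hat f(t)$ in direction $\mathbf n$ is observed at
$$f(t)=\hat f(t)\,[1+\mathbf v(t)\cdot\mathbf n/c],$$
where $\mathbf v$ is the detector velocity. We have $N$ SFTs of length $T_{\rm coh}$, taken at times $t_i$ within a span $T_{\rm obs}$.

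As in [6], the search treats one patch at a time. Here a patch is a region in sky position, spin-down and frequency, and its central template has frequency $f_{\rm ref}(t)$. We evaluate the periodogram of SFT $i$ at $f_{\rm ref}(t_i)+k/T_{\rm coh}$ for integer $k$, which only shifts its Fourier grid. The bins with a given $k$ form a *row*.

We use the usual statistical model [1]. The noise is Gaussian, with a known spectral density $S_{n,i}$ across the band in SFT $i$. The normalized powers $\rho_{ik}$ are independent, and in noise they are exponential with mean 1. A signal with power signal-to-noise ratio $\lambda$ in a bin multiplies the density by
$$\ell(\rho)=e^{-\lambda/2}I_0(\sqrt{2\lambda\rho})=1+\tfrac\lambda2(\rho-1)+O(\lambda^2).\tag{1}$$
Expectations and probabilities refer to noise unless a signal is specified.

A template defines a *track* $k_1,\dots,k_N$, where $k_i$ is the integer nearest to $x_i=T_{\rm coh}[f(t_i)-f_{\rm ref}(t_i)]$. With $a,b$ the antenna functions [16] at the patch centre, put
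$$w_i\propto\frac{a^2(t_i)+b^2(t_i)}{S_{n,i}},\qquad \max_iw_i=1,\qquad W=\sum_iw_i^2 .$$
Thus $W$ is the effective number of SFTs. The proofs allow any weights in $(0,1]$.

Our reference signal has $\lambda_{ik_i}=\lambda w_i$ and vanishes off the track. This is the modulation assumed in [6, 7]. It holds for circular polarization, and on average over the polarization angle otherwise. Other signals are considered in Section 4.4.

A *run* is a maximal stretch of SFTs during which the track stays in one row. Let $R$ be the number of runs. A track may revisit a row any number of times. Averaged over a uniform sub-bin offset of the template frequency, $|k_{i+1}-k_i|$ equals $|x_{i+1}-x_i|$. The mean number of runs therefore satisfies
$$\langle R\rangle\le1+T_{\rm coh}T_{\rm obs}\max_t|\dot f-\dot f_{\rm ref}|,\tag{2}$$
and is controlled by the size of the patch.

## 3. Standard and weighted Hough transforms

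A peak-gram is an array $n_{ik}\in\{0,1\}$. The standard Hough transform computes the number count $n=\sum_in_{ik_i}$ for every track. We compare it with the weighted power sum
$$S=\sum_iw_i\rho_{ik_i},\qquad \operatorname{Var}S=W .$$

Define the *efficiency* $\mathcal E$ of $n$ as its squared correlation coefficient with $S$. By (1), the reference signal shifts the mean of $n$ by $\frac\lambda2\operatorname{Cov}(n,S)$ to first order. For positive correlation, the expected critical ratio is thus $\frac\lambda2\sqrt{\mathcal EW}$.

Let $\alpha$ and $\beta$ be the false alarm and false dismissal probabilities, and put $z_\alpha=\sqrt2\,\mathrm{erfc}^{-1}(2\alpha)$. In the Gaussian approximation the weakest detectable signal has
$$\lambda=\frac{2(z_\alpha+z_\beta)}{\sqrt{\mathcal EW}},\qquad\text{so that the strain}\quad h_0\propto\mathcal E^{-1/4}.\tag{3}$$

The following bound is essentially the optimization carried out in [1, 7].

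**Proposition.** *Let $n=\sum_ic_in_i$, with real weights $c_i$ and with $n_i\in\{0,1\}$ determined by SFT $i$ alone. Then*
$$\mathcal E\le\mathcal E_*=\max_{0<q<1}\frac{q\ln^2q}{1-q}=0.6476 .$$

*Proof.* Among indicators with mean $q$, the covariance with $\rho_{ik_i}$ is largest for a threshold on $\rho_{ik_i}$, where it equals $-q\ln q$. Applying this to $n_i$ and to $1-n_i$ gives $\operatorname{Cov}(n_i,\rho_{ik_i})^2\le\mathcal E_*\operatorname{Var}n_i$. The SFTs are independent, so the Cauchy–Schwarz inequality gives the claim. ∎

The weighted Hough transform attains the bound, with $c_i\propto w_i$, threshold $1.594$ and peak density $0.203$. The proposition also covers the adaptive threshold of [6] and the selection of local maxima in [3].

## 4. Peak selection with memory

### 4.1 The rule

Fix $\Delta>1$ and $\theta>0$. Rows are processed separately, with independent random numbers, and we drop the row index. The input is
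$$y_i=w_i\rho_i-\theta^{-1}\ln(1+\theta w_i),$$
which satisfies $Ee^{-\theta y_i}=1$ and $y_i\le\rho_i$. For small $\theta$ the subtraction removes most of the noise mean, so that few peaks are spent on it.

**Step 1: selection probabilities.** Start from $D_0=0$ and put
$$p_i=\min\Big\{1,\max\Big\{0,\frac{D_{i-1}+y_i}{\Delta}\Big\}\Big\},\qquad D_i=D_{i-1}+y_i-\Delta p_i .$$
The remainder $D_i$ is the power not yet accounted for. Equivalently, $D_i=\phi(D_{i-1}+y_i)$ with $\phi(z)=\min(z,0)+\max(z-\Delta,0)$.

**Step 2: selection of peaks.** Draw $F_0$ uniformly from $[0,1)$. Set $B_0=1$ with probability $F_0$, and $B_0=0$ otherwise. Let $F_i$ be the fractional part of $F_{i-1}+p_i$. Select the bin, that is, set $n_i=1$, with the following probability (reading $0/0$ as 0):

| | $B_{i-1}=0$ | $B_{i-1}=1$ |
|---|---|---|
| $F_{i-1}+p_i<1$ | $p_i/(1-F_{i-1})$ | $0$ |
| $F_{i-1}+p_i\ge1$ | $1$ | $F_i/F_{i-1}$ |

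Then put $B_i=B_{i-1}+n_i-\lfloor F_{i-1}+p_i\rfloor$.

The resulting peak-gram is passed to the standard Hough transform. The same peak-gram serves every template in the patch.

Condition on the data and on $F_0$. Induction with the table shows that $B_i\in\{0,1\}$ and that $B_i=1$ with probability $F_i$. Hence $r_i=B_i-F_i$ has conditional mean zero, and by construction
$$n_i=p_i+r_i-r_{i-1},\qquad \Delta n_i=y_i-(D_i-D_{i-1})+\Delta(r_i-r_{i-1}).$$
These differences telescope along each run. For every track,
$$\Delta n=S-G+\Delta H+\text{const}.\tag{4}$$
Here a run that occupies SFTs $j+1,\dots,l$ contributes $D_l-D_j$ to $G$ and $r_l-r_j$ to $H$, both evaluated in its own row.

Rounding errors thus enter at only $2R$ end points, whereas a threshold makes one in each of the $N$ SFTs. It remains to show that these errors are small and do not add coherently when a track revisits a row.

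### 4.2 Bounds on the rounding errors

Write $K_Z(s)=\ln Ee^{s(Z-EZ)}$. Let $\mathcal L$ be the class of functions with $0\le h(x')-h(x)\le x'-x$ for all $x\le x'$. This class contains $\phi$. It is closed under composition and under $h(x)\mapsto x-h(x)$. If $h_\xi\in\mathcal L$ for each value of a random variable $\xi$, then $s^{-1}\ln Ee^{sh_\xi}\in\mathcal L$ for either sign of $s$, provided it is finite.

**Lemma 1.** *Suppose the variables $Z,Z_m$ below have finite exponential moments of order $\pm s$.*

*(i) If $h\in\mathcal L$, then $K_{h(Z)}(s)\le K_Z(s)$.*

*(ii) Let $Z_m=\Psi_m(Z_{m-1},\xi_m)$, where $Z_1,\xi_2,\dots,\xi_J$ are independent and every $\Psi_m(\cdot,\xi)$ is in $\mathcal L$. Then $A=\sum_{m=1}^J(-1)^mZ_m$ satisfies*
$$K_A(s)\le\sum_mK_{Z_m}\big((-1)^ms\big),\qquad\operatorname{Var}A\le\sum_m\operatorname{Var}Z_m .$$

*Proof.* For $h\in\mathcal L$, both $h$ and $g(x)=x-h(x)$ are non-decreasing. Chebyshev's inequality for similarly ordered functions gives
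$$Ee^{sZ}\ge Ee^{sh(Z)}\,Ee^{sg(Z)}.\tag{5}$$
Jensen's inequality on the last factor proves (i).

For (ii), take $s\ne0$ and put $s_m=(-1)^ms$ and $h_J(x)=x$. Define recursively
$$g_m(x)=\frac1{s_{m+1}}\ln E\exp\big[s_{m+1}h_{m+1}(\Psi_{m+1}(x,\xi_{m+1}))\big],\qquad h_m(x)=x-g_m(x).$$
All these functions lie in $\mathcal L$. Let $\Lambda_m=E\exp\sum_{l\ge m}s_lZ_l$. The Markov property and $s_{m+1}=-s_m$ give
$$\Lambda_m=Ee^{s_mh_m(Z_m)},\qquad\Lambda_{m+1}=Ee^{-s_mg_m(Z_m)}.$$
Since $Ee^{s_mg_m}\,Ee^{-s_mg_m}\ge1$, inequality (5) yields $\Lambda_m\le\Lambda_{m+1}Ee^{s_mZ_m}$. Iterating proves the first claim. Its terms of order $s^2$ give the second. ∎

Let $\kappa\in(0,1)$ solve $1-\kappa=e^{-\kappa\Delta}$, and put
$$\nu=\frac2{\theta^2}+\frac{2(1-\kappa)}{\kappa^2}.$$

**Lemma 2.** *For every $i$ we have $ED_i\ge-1/\theta$, $ED_i^2\le\nu$, and*
$$K_{D_i}(s)\le\frac{\nu s^2}{2(1-s/\kappa)}\quad(0\le s<\kappa),\qquad K_{D_i}(-s)\le\frac{\nu s^2}{2(1-s/\theta)}\quad(0\le s<\theta).$$

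*Proof.* We show by induction that, for $x\ge0$,
$$\Pr(D_i<-x)\le e^{-\theta x},\qquad\Pr(D_i>x)\le(1-\kappa)e^{-\kappa x}.\tag{6}$$
Both bounds hold for $i=0$, and the first is trivial for negative $x$. Therefore
$$\Pr(D_i<-x)=\Pr(D_{i-1}<-x-y_i)\le Ee^{-\theta(x+y_i)}=e^{-\theta x}.$$
Next, $D_i>x$ implies $D_{i-1}+\rho_i>t$, where $t=x+\Delta$. This event has probability at most
$$e^{-t}+\int_0^t(1-\kappa)e^{-\kappa(t-\rho)}e^{-\rho}\,d\rho=e^{-\kappa t}=(1-\kappa)e^{-\kappa x}.$$

Integrating (6) gives the two moment bounds. For the others use $K_D(s)\le E[e^{sD}-1-sD]$. For $s\ge0$, negative values of $D$ contribute at most $s^2/\theta^2$, and positive values at most $(1-\kappa)s^2/[\kappa(\kappa-s)]$. For $-s$, the corresponding contributions are $s^2/[\theta(\theta-s)]$ and $(1-\kappa)s^2/\kappa^2$. ∎

### 4.3 Sensitivity, number of peaks and false alarm rate

**Theorem 1.** *For any weights and any track with at most $R$ runs, the following hold.*

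*(a) The mean count equals the expected number $P$ of peaks per row, and*
$$P\le\frac1\Delta\sum_i\Big[w_i-\frac{\ln(1+\theta w_i)}\theta\Big]+\frac1{\theta\Delta}\le\frac{\theta W}{2\Delta}+\frac1{\theta\Delta}.$$

*(b) We have $\operatorname{Var}(\Delta n-S)\le\varepsilon W$, and hence $\mathcal E\ge1-\varepsilon$, where*
$$\varepsilon=\frac{2R}W\Big(\nu+\frac{\Delta^2}6\Big).$$
*The correlation of $n$ with $S$ is positive if $\varepsilon<1$.*

*(c) With $V=W+R(\nu+\Delta^2/2)$, for every $u>0$,*
$$\Pr\big[\Delta(n-P)\ge\sqrt{2Vu}+u/\kappa\big]\le e^{-u}.$$

*Proof.* (a) All rows have the same distribution, so $En=\sum_iEp_i=P$ on every track. Now use $\Delta\sum_ip_i=\sum_iy_i-D_N$, Lemma 2 and $x-\ln(1+x)\le x^2/2$.

(b) Within one row, the starts and ends of runs alternate in time. The contribution of that row to $G$ is therefore an alternating sum of the kind in Lemma 1(ii). Rows are independent, so $\operatorname{Var}G\le2R\nu$.

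Now condition on the data and on $F_0$ in every row. By the table, $\Pr(B_i=1\mid B_{i-1})$ is non-decreasing in $B_{i-1}$. So $B_i$ can be generated as a non-decreasing function of $B_{i-1}\in\{0,1\}$ and an independent uniform variable. Such a function extends to a member of $\mathcal L$.

Lemma 1(ii) then bounds the conditional variance of $H$ by the sum of $F(1-F)$ over the end points. Each $F$ is uniformly distributed, so $EH^2\le2R/6$. Since $H$ has conditional mean zero, it is uncorrelated with $G$, and (4) gives the variance bound. Finally,
$$(1-\mathcal E)W=\min_\gamma\operatorname{Var}(S-\gamma n)\le\varepsilon W,\qquad\operatorname{Cov}(\Delta n,S)\ge(1-\sqrt\varepsilon)W .$$

(c) With the same conditioning, Lemma 1(ii) and Hoeffding's bound $K_B(s)\le s^2/8$ give, for all real $s$,
$$E[e^{s\Delta H}\mid\text{data},F_0]\le e^{R\Delta^2s^2/4}.\tag{7}$$
We have $\Delta n=Q+\Delta H$ with $Q=\Delta\sum_ip_{ik_i}$, so it remains to bound $K_Q(s)$ for $0<s<\kappa$.

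Fix a row. Let $Q_j$ be its contribution to $Q$ from SFTs later than $j$, and put
$$\psi_j(x)=s^{-1}\ln E[e^{sQ_j}\mid D_j=x].$$
Raising $D_j$ lowers no later $p_i$ or $D_i$, and it raises $\Delta\sum_{i>j}p_i+D_N$ by the same amount. Hence $\psi_j\in\mathcal L$.

Suppose the track is in this row at SFT $j$. Then $e^{s\psi_{j-1}(x)}=Ee^{sh(x+y_j)}$, where $h(z)=z-\phi(z)+\psi_j(\phi(z))$ is in $\mathcal L$. Lemma 1(i) gives
$$E\psi_{j-1}(D_{j-1})\le\Delta Ep_j+E\psi_j(D_j)+K_{y_j}(s)/s .$$
Suppose instead that the track is elsewhere during SFTs $j+1,\dots,l$ and then enters the row. Jensen's inequality and Lemma 1(i) give
$$E\psi_j(D_j)\le s^{-1}\ln Ee^{s\psi_l(D_l)}\le E\psi_l(D_l)+K_{D_l}(s)/s .$$

Chain these inequalities from $j=0$ to the end of the last run in the row, where $\psi=0$, and add over rows. This bounds $K_Q$ by one term $K_{y_i}$ per SFT and one term $K_D$ per run. We have
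$$K_{y_i}(s)=-\ln(1-sw_i)-sw_i\le\frac{w_i^2s^2}{2(1-s)}.$$
Together with Lemma 2 and (7), this gives $K_{\Delta n}(s)\le Vs^2/[2(1-s/\kappa)]$. The claim is the standard Chernoff bound for such a function [17, §2.4]. ∎

For $S$ itself, the bound in (c) holds with $V=W$ and $\kappa=1$. The count is therefore also controlled far into the tail.

Two parameter choices are useful.

**The usual peak density.** Take $\Delta=\theta=2.5$, so that $\kappa=0.8926$ and $\nu<0.59$. The summand in (a) is convex in $w_i$ and vanishes at zero. We obtain
$$\mathcal E\ge1-3.3\,\frac RW,\qquad P\le0.2\sum_iw_i+0.16,\qquad V\le W+3.8R .\tag{8}$$
For $W\ge10R$ this efficiency exceeds $\mathcal E_*$, and so exceeds that of every rule in Section 3.

**Sparse peak-grams.** Take $\Delta\ge3$ and $\theta=4/\Delta$. Then $\kappa>0.94$, the loss $1-\mathcal E$ is at most $0.62R\Delta^2/W$, and $P\le2W/\Delta^2+1/4$. For any target $\varepsilon$ with $5.6R/W\le\varepsilon<1$, the choice $\Delta^2=\varepsilon W/(0.62R)$ gives
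$$\mathcal E\ge1-\varepsilon,\qquad P\le1.24\,\frac R\varepsilon+\frac14 .\tag{9}$$
The weighted Hough transform uses $0.2N$ peaks per row, whereas (9) does not involve $N$.

### 4.4 Neyman–Pearson optimality

The next result does not assume the Gaussian approximation. It also allows $\alpha\to0$, as a large template bank requires.

**Theorem 2.** *Consider a sequence of searches with $\Delta\ge3$, $\theta=4/\Delta$, $\alpha\le1/2$ and fixed $\beta\in(0,1/2)$. Put $u=\ln(1/\alpha)$ and $\lambda_*=2(z_\alpha+z_\beta)/\sqrt W$, and suppose that $\Delta^2(R+u)/W\to0$. For each fixed $\delta\in(0,1)$, the following eventually hold for the reference signal.*

*(a) A threshold on $n$ has false alarm probability at most $\alpha$ and, at $\lambda=(1+\delta)\lambda_*$, false dismissal probability at most $\beta$.*

*(b) At $\lambda=(1-\delta)\lambda_*$, no test based on the powers $\rho_{ik}$ achieves both.*

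*Proof.* Let $X=\Delta(n-P)-(S-ES)$. Equations (4) and (7) and the two lemmas give, for $|s|\le1/\Delta$,
$$K_X(s)\le R(2\nu+\Delta^2/4)s^2\le R\Delta^2s^2 .$$
Fix $\eta,M>0$ and apply Chernoff's bound with $s=\pm(M+2)\sqrt{u/W}/\eta$. Eventually
$$\Pr\big(|X|>\eta\sqrt{uW}\big)\le2\alpha^{M+1}\le\alpha^M.\tag{10}$$

Since $E\ell^2=I_0(\lambda)\le e^{\lambda^2/4}$, the Cauchy–Schwarz inequality gives, for any signal and any event $A$,
$$\Pr{}_{\rm signal}(A)\le\exp\Big(\tfrac18\sum_{i,k}\lambda_{ik}^2\Big)\Pr(A)^{1/2}.$$
As $M$ is arbitrary, $X/\sqrt{uW}\to0$ in probability under every signal with $\sum\lambda_{ik}^2=O(u)$. This includes the signals in the theorem.

By passing to subsequences, we may assume that either $\alpha$ has a positive limit, or $\alpha\to0$ and $z_\alpha\sim\sqrt{2u}$. In both cases $z_\alpha+z_\beta$ is of exact order $\sqrt u$, and $\lambda_*\to0$. Since $w_i\le1$ and $W\to\infty$, Lyapunov's theorem shows that $S$ is asymptotically normal under both hypotheses, with variance $W(1+o(1))$. The signal shifts its mean by $\lambda W/2$.

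(a) Put $\gamma=\delta(z_\alpha+z_\beta)/4$, and accept a candidate when $\Delta(n-P)\ge(z_\alpha+2\gamma)\sqrt W$. In noise,
$$\Pr\big[S-ES\ge(z_\alpha+\gamma)\sqrt W\big]\le(1-c)\alpha$$
eventually, for some constant $c>0$. In the first case this follows from normality. In the second it follows from the tail bound for $S$ in Section 4.3, with $u+1$ in place of $u$. By (10), $\Pr(|X|>\gamma\sqrt W)\le c\alpha$ eventually, so the false alarm probability is at most $\alpha$.

The signal shifts the mean of $S$ by $(z_\alpha+z_\beta+4\gamma)\sqrt W$. The false dismissal probability is therefore at most $\Phi(-z_\beta-\gamma)+o(1)<\beta$, where $\Phi$ is the normal distribution function.

(b) Uniformly in $\rho\ge0$,
$$\ln\ell(\rho)=\tfrac\lambda2(\rho-1)-\tfrac1{16}\lambda^2\rho^2+O(\lambda^3\rho^3).$$
Put $d=\lambda\sqrt W/2=(1-\delta)(z_\alpha+z_\beta)$. Under both hypotheses $W^{-1}\sum_iw_i^2\rho_{ik_i}^2\to2$ in probability. The log-likelihood ratio is thus
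$$dZ\pm d^2/2+o_p(d^2),$$
where $Z$ is asymptotically standard normal and the upper sign applies under the signal.

In the first case, the Neyman–Pearson lemma bounds the detection probability by $\Phi(d-z_\alpha)+o(1)<1-\beta$. In the second, $d^2/2\sim(1-\delta)^2u$. Under the signal the log-likelihood ratio is then below $(1-\delta)u$ with probability tending to 1. The detection probability is at most $\alpha e^{(1-\delta)u}+o(1)\to0$. ∎

Thus an unweighted Hough search can be justified by the Neyman–Pearson criterion, which is the question raised in [6]. Whenever $R+u=o(W)$ we may let $\Delta\to\infty$ slowly, so that the peak density also tends to zero.

By (3), the weakest detectable strain is $\mathcal E_*^{1/4}=0.897$ times that of the weighted Hough transform. This corresponds to a Euclidean search volume larger by a factor 1.385. The coefficient 5.34 in the sensitivity formula of [1, 6] becomes 4.79.

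The bound on $X$ used only $\sum\lambda_{ik}^2=O(u)$. The count therefore follows $S$ for any polarization, mismatch or leakage of this strength. To first order, the critical ratio of the weighted Hough transform is $\sqrt{\mathcal E_*}$ times that of $S$ for all such signals, so the gain is the same.

### 4.5 A lower bound on the number of peaks

The order $R/\varepsilon$ in (9) cannot be improved by any rule that, like ours, serves all tracks with at most $R$ runs.

**Theorem 3.** *Consider a peak-gram with at least $R\ge2$ rows, depending in any way on the data and on random numbers. Let $q_i=\max_k\Pr(n_{ik}=1)$, and let $P\ge\sum_iq_i$ be an integer with $R\le P\le W/200$. Suppose that on every track with at most $R$ runs the count is positively correlated with $S$ and has $\mathcal E\ge1-\varepsilon>0$. Then*
$$\frac\varepsilon{1-\varepsilon}\ge\frac{R-1}{3500\,P}.$$

*Proof.* Cut the SFTs into $100P$ consecutive windows, each with
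$$\sum w_i^2\ge\frac W{100P}-1\ge\frac W{200P}.$$
At least $50P$ windows have $\sum q_i\le1/50$. Choose $R-1$ of these and number them in time order.

For $\sigma\in\{\pm1\}^{R-1}$, take the track that starts in row 1 and passes from row $m$ to row $m+1$ at the end of window $m$ if $\sigma_m=1$, and at its start otherwise. With means subtracted, its power sum and count are
$$S(\sigma)=S_0+\sum_m\sigma_mS_m,\qquad Y(\sigma)=Y_0+\sum_m\sigma_mY_m .$$
Here $S_m$ and $Y_m$ are half the centred differences between rows $m$ and $m+1$ over window $m$.

Use the inner product $\langle Y,Y'\rangle=E[YY']$. The variables $S_0,\dots,S_{R-1}$ are orthogonal, and $\|S_m\|^2\ge W/(400P)$ for $m\ge1$. Also, $Y_m$ is constant on the event $A_m$ that neither row has a peak in window $m$, and $\Pr(A_m)\ge24/25$.

Put $g(\sigma)=\langle Y(\sigma),S(\sigma)\rangle/W$, and let a bar denote the average over $\sigma$. The hypothesis gives
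$$\|Y-gS\|^2\le\varepsilon\|Y\|^2,\qquad g\ge\sqrt{(1-\varepsilon)/W}\,\|Y\| .$$
Bessel's inequality for the orthonormal functions $\sigma_m$ yields
$$\varepsilon\,\overline{\|Y\|^2}\ge\sum_m\|Y_m-L_m\|^2,\qquad L_m=\overline{\sigma_mgS}.\tag{11}$$
Orthogonality gives $\langle L_m,S_m\rangle=\bar g\|S_m\|^2$, so $\|L_m\|\ge\bar g\|S_m\|$.

Each $L_m$ is a linear combination of independent centred exponentials, so $EL_m^4\le9\|L_m\|^4$. Applying the Cauchy–Schwarz inequality on the complement of $A_m$ gives
$$E[L_m^21_{A_m}]\ge\tfrac25\|L_m\|^2,\qquad\big(E[L_m1_{A_m}]\big)^2\le\tfrac1{25}\|L_m\|^2 .$$
Since $Y_m$ is constant on $A_m$,
$$\|Y_m-L_m\|^2\ge E[L_m^21_{A_m}]-\frac{(E[L_m1_{A_m}])^2}{\Pr(A_m)}\ge0.35\,\|L_m\|^2 .$$

Finally, expanding in the signs gives $\overline{\|Y\|^4}\le3\big(\overline{\|Y\|^2}\big)^2$. By Hölder's inequality, $\overline{\|Y\|^2}\le3\big(\overline{\|Y\|}\big)^2$. Hence $\bar g^2\ge(1-\varepsilon)\overline{\|Y\|^2}/(3W)$. Substituting in (11) gives $\varepsilon\ge0.35(1-\varepsilon)(R-1)/(1200P)$, which implies the claim. ∎

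The constants in (9) and in Theorem 3 are far apart. Only the order is claimed to be optimal.

### 4.6 Patch size and disturbed data

As an example, take one year of data at 300 Hz with $T_{\rm coh}=30$ min. Let the patch have radius 0.1 rad on the sky, and extend by $\pm10^{-9}$ Hz/s in spin-down and $\pm1$ Hz in frequency. The detector acceleration is at most $0.04\ \mathrm{m/s^2}$, so (2) gives
$$\langle R\rangle\le1+0.017\,T_{\rm obs}/T_{\rm coh}.$$

Suppose that gaps, noise variations and the antenna pattern leave $W=T_{\rm obs}/(3T_{\rm coh})$. By (8), the efficiency averaged over the frequency offset is at least 0.83. For a patch five times smaller in each direction it is at least 0.96. By (3), these values lower the detectable strain by 6% and 9% relative to the weighted Hough transform.

For each patch, the selection costs one shifted Fourier transform per SFT and a fixed number of operations per bin. This cost is shared by all the templates in the patch.

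A very loud bin leaves a large remainder and is followed by a string of peaks. To prevent this, replace $\rho$ by $\rho'=\min(\rho,\rho_c)$ and use
$$y_i=w_i\rho_i'+\theta^{-1}\ln Ee^{-\theta w_i\rho_i'} .$$
An arbitrary change in one bin then alters $\sum_ip_{ik_i}$ by at most $\rho_c/\Delta$ on any track.

The properties $Ee^{-\theta y_i}=1$ and $y_i\le\rho_i$ still hold. So do Lemma 2 and the variance bound of Theorem 1(b), with the clipped sum in place of $S$. The difference between the two sums has variance at most $2We^{-\rho_c}$, and therefore
$$\mathcal E\ge1-\big(\sqrt\varepsilon+\sqrt2\,e^{-\rho_c/2}\big)^2 .$$

All these results are analytic and refer to the model of Section 2. The rule has not been tested on simulated or detector data. No gain is guaranteed for patches so large that $R$ is comparable to $W$. We make no claim about running time relative to cached real-valued power sums [15], and methods that combine phases between SFTs [18] lie outside Theorem 2.
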